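\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{consistency}{Consistency check}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bA{\mathbf{A}}
\newcommand\bC{\mathbf{C}}
\newcommand\bD{\mathbf{D}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bL{\mathbf{L}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
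\newcommand\bZ{\mathbf{Z}}
\newcommand\frakm{\mathfrak{m}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Whit}{Whit}
\numberwithin{equation}{section}

\title[Ramified Eisenstein series over the integers]{Whittaker coefficients of ramified geometric Eisenstein series over the integers}
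\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Whittaker coefficients of the geometric Eisenstein series induced from a Hecke eigensheaf on any Levi subgroup. The answer is the Whittaker coefficient of the eigensheaf, tensored with sections of a tautological bundle on the moduli of local systems for the dual unipotent radical. The eigenvalue may be wildly ramified, the coefficients may be integral or modular, and no small primes are excluded.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Notation and conventions}
Let $X$ be a smooth projective connected curve over an algebraically closed field $k$, with canonical bundle $\omega$. Fix an effective divisor $\frakm$, possibly zero, and put $U = X \setminus \frakm$. We use any of the following sheaf theories, with coefficients in a $\Lambda_0$-algebra $\Lambda$.
\begin{itemize}
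\item Betti: $k = \bC$, $\Lambda_0 = \bZ$, and $\Lambda$ is any commutative ring.
\item \'Etale: $\ell$ is invertible in $k$, $\Lambda_0 = \bZ_\ell$, and $\Lambda$ is a finite $\bZ_\ell$-algebra or an algebraic extension of $\bF_\ell$ or $\bQ_\ell$. Sheaves are ind-constructible and Tate twists are trivialized.
\item De Rham: $k = \Lambda_0 = \Lambda$ has characteristic zero. Sheaves are ind-holonomic D-modules, possibly irregular.
\end{itemize}
Functors, tensor products and colimits are derived. The dualizing sheaf of $S$ is $\bD_S$.

Let $G$ be any pinned connected reductive group over $k$, with torus and Borel $T \subset B$, simple roots $\alpha_i$, and opposite maximal unipotent subgroup $N^-$. Write $2\rho$ for the sum of the positive coroots. Let $P = MV$ be a standard parabolic with opposite unipotent radical $V^-$, and put $B_M = B \cap M$ and $N_M^- = N^- \cap M$. The dual groups $\check{G} \supset \check{P} = \check{M}\check{V}$ are split over $\Lambda_0$, and $\Rep$ denotes representations on finite free $\Lambda_0$-modules.

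Let $\delta$ be the character $\det \Lie V$ of $M$. An $M$-torsor has \emph{degree} $n$ if the line bundle associated to $\delta$ has degree $-n$. A weight $\mu$ of $\check{T}$ has degree $|\mu| = -\langle \delta, \mu \rangle$. This grades every representation $R = \bigoplus R_d$ of a power of $\check{M}$. The group $\check{V}$ lowers degrees, and $\cO(\check{V})$ is non-negatively graded.

For each $\alpha_i$ choose a line bundle $L_i \subset \omega(\frakm)$ that equals $\omega$ over $U$. Twist $G$ and its subgroups by the $T/Z(G)$-torsor whose line bundle for $-\alpha_i$ is $L_i$. We write $\Bun_H$ for the stack of torsors under the twisted form of $H$, \emph{trivialized over} $\frakm$. A lift of the twist to a $T$-torsor, such as $\omega^{-\rho}$ when all $L_i = \omega$, identifies $\Bun_G$ with the usual stack of bundles with full level structure. Consider
\[\bA^1 \xleftarrow{\chi} \Bun_{N^-} \xrightarrow{r} \Bun_G \qquad \text{and} \qquad \Bun_M \xleftarrow{q} \Bun_P \xrightarrow{p} \Bun_G,\]
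where $\chi$ is the sum of the maps to $H^1(X, L_i(-\frakm)) \rightarrow H^1(X, \omega)$. Fix a sheaf $\psi$ on $\bA^1$ with $\Gamma_c(\bA^1, \psi) = 0$ and with stalk $\Lambda$ at $0$. One can take an Artin--Schreier sheaf, an exponential D-module, or in any setting the $*$-extension of $\Lambda$ from $\bA^1 \setminus 1$. Define
\[\coeff_G(\cG) = \Gamma_c(\Bun_{N^-}, r^*\cG \otimes \chi^*\psi), \qquad \Eis_! \cF = p_!q^*(\cF[\deg]).\]
Define $\coeff_M$ in the same way. For $M = T$ it is the stalk at the base point.

The Satake functors $\Sat$ and Hecke functors $H_R$ are normalized so that a character $\mu$ of $\check{T}$ corresponds to the point $t^{-\mu} \in \Gr_T$. Thus the stalk of $H_\mu \cF$ at $(b, x)$ is the stalk of $\cF$ at $b(\mu \cdot x)$. Let $\sigma$ be an $\check{M}$-local system on $U$ with coefficients in $\Lambda$. A \emph{$\sigma$-eigensheaf} is a sheaf $\cF$ on $\Bun_M$ with isomorphisms $H_R\cF = \cF \boxtimes R_\sigma$ on $\Bun_M \times U^I$, coherently natural in the finite set $I$ and in $R \in \Rep(\check{M}^I)$.

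Let $\Loc_{\check{V}}^\sigma$ be the derived moduli stack of $\check{P}$-local systems on $U$ lifting $\sigma$. Its points over a connective $E_\infty$-algebra $A$ over $\Lambda$ are the exact symmetric monoidal functors from $\Rep(\check{P})$ to sheaves of $A$-modules on $U$, identified with $A \otimes \sigma$ on $\Rep(\check{M})$. Compare \cite{AGKRRV}. The central cocharacter $\delta$ of $\check{M}$ acts on this stack. Global sections on it always means the direct sum of the weight spaces for this action.

\subsection{Main theorem statement}
Let $K \subset U$ be a finite set of points and let $W = \boxtimes_{y \in K} W_y$ with $W_y \in \Rep(\check{G})$. These data give a Hecke functor $H_W$ on $\Bun_G$ and a tautological vector bundle $\cW$ on $\Loc_{\check{V}}^\sigma$. In \eqref{FactDef} we build a Hecke operator $\Fact(W)$ for $M$ out of the group cohomology of $\check{V}$.

\begin{maintheorem}
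For every sheaf $\cF$ on $\Bun_M$ there is a natural isomorphism
\beq \label{MainKernel} \coeff_G(H_W \Eis_! \cF) = \coeff_M(\Fact(W) \star \cF). \eeq
If $\cF$ is a $\sigma$-eigensheaf, then
\beq \label{MainEigen} \coeff_G(H_W \Eis_! \cF) = \coeff_M(\cF) \otimes \Gamma(\Loc_{\check{V}}^\sigma, \cW). \eeq
In particular $\coeff_G(\Eis_! \cF) = \coeff_M(\cF) \otimes \cO(\Loc_{\check{V}}^\sigma)$.
\end{maintheorem}

Taylor \cite{T} proved the last formula when $G$ is simply connected, $P = B$, $\frakm = 0$ and $k = \Lambda = \bC$. He uses the functional $\Hom(\Whit, -)$, where $\Whit = r_!\chi^*\psi$. Our $\coeff_G$ is its conjugate under Verdier duality. On nilpotent sheaves in his setting the two agree up to a shift by \cite{FR} or \cite{NT}, see proposition 1 of \cite{T}. So his theorem is a special case of ours.

In the unramified de Rham setting, F\ae rgeman and Hayash \cite{FH} extended the underlying local theorem of Raskin \cite{Ras} to all parabolics, and compatibility of the Langlands functor with Eisenstein series is proved in \cite{GLC3}. Gaitsgory and Raskin \cite{GR} treat unramified $\overline{\bQ}_\ell$-sheaves. These results assume that $\frakm = 0$ and that $\Lambda$ is a field of characteristic zero. Our contribution is to remove both assumptions from the calculation of Whittaker coefficients. We do not use the earlier cases, and we do not construct a ramified or integral Langlands functor.

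\begin{remark}
Equation \eqref{MainEigen} is a geometric form of Shahidi's formula \cite{Sh}, with $\cO(\Loc_{\check{V}}^\sigma)$ in place of the reciprocal of a partial $L$-function. At the points of $\frakm$, the functor $\Eis_!$ corresponds to vectors of the induced representation supported in the big cell. Proposition \ref{OtherProp} treats arbitrary vectors.
\end{remark}

\begin{consistency}
Take $G = \mathrm{SL}(2)$, $U = \bC$ and $\sigma$ trivial, so that $\Loc_{\check{V}}^\sigma = B\bG_a$. The automorphic side is homology of the braid groups with sign coefficients, and the theorem reads
\[H_{n - i}(\mathrm{Br}_n, \mathrm{sgn}) = H^i(\bG_a, \Lambda)_{\text{weight } n}.\]
Over $\bF_2$ both sides are polynomial on generators with $i = 1$ and $n = 1, 2, 4, \dots$, see \cite{Fu}. Over $\bZ$ both are $\bZ/2$ for $n = i = 2$. Lie algebra cohomology vanishes in weight 2, so the Chevalley complex used in \cite{T} gives the wrong answer over $\bZ$.
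\end{consistency}

\subsection{Proof outline}
We define a pairing $\langle -, \cF \rangle$ on sheaves on a local space, and prove
\beq \label{Overview} \begin{aligned}
\coeff_G(H_W \Eis_! \cF) &\stackrel{\eqref{Unfold}}{=} \langle \Delta(W), \cF \rangle \stackrel{\eqref{Compare}}{=} \langle \Fact(W), \cF \rangle \\
&\stackrel{\eqref{Homology}}{=} \coeff_M(\cF) \otimes \cN \stackrel{\eqref{Sections}}{=} \coeff_M(\cF) \otimes \Gamma(\Loc_{\check{V}}^\sigma, \cW).
\end{aligned} \eeq

In section \ref{SecUnfold} we unfold the coefficient to a sheaf $\Delta(W)$ coming from the Zastava space. In section \ref{SecParabolic} we extend $\Delta$ to all representations of $\check{P}$. In section \ref{SecMap} we apply this extension to the counit $C^\bullet(\check{V}, W) \rightarrow W$ and get a map $\Fact(W) \rightarrow \Delta(W)$. Sections \ref{SecNull} and \ref{SecLine} show that its cone pairs to zero with every $\cF$. This follows from a local property of the cone, which is why ramification causes no trouble. The main point is that this property can be checked by induction using a single ramified example, the affine line. In that example the calculation is a costalk on the affine Grassmannian, known with modular coefficients by \cite{BGMRR}. Section \ref{SecSpectral} treats the spectral side.

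Several ingredients are borrowed. The unfolding follows \cite{T}. The filtration of $\Delta(W)$ and the characteristic zero prototype of our comparison map are due to Braverman and Gaitsgory \cite{BGEis, BG}. Passing from $\check{G}$ to $\check{P}$ by highest weight lines is the Drinfeld--Pl\"ucker formalism of \cite{AB, GSemi, DL, FH}. For modular semi-infinite sheaves at one point see \cite{ADR, RS}; the latter cites work of Achar, Dhillon, Riche and Situ on a Satake equivalence for parabolic subgroups. The link between Zastava spaces with poles and transversal slices appears in \cite{BFN}. Working modulo constant sheaves on $\bA^1$ is a form of the Kirillov model of Gaitsgory and Lysenko, see \cite{Sa}. Proposition \ref{HomologyProp} is a variant of a result of \cite{BD, GL, Ho}.

\section{Proof of the main theorem}
\subsection{Unfolding to the Zastava space}\label{SecUnfold}
In this section we express the left side of \eqref{MainKernel} through a sheaf defined locally on the curve. Local sheaves have coefficients in $\Lambda_0$.

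Let $C$ be a smooth curve, not necessarily complete or connected, with all groups twisted using $L_i = \omega_C$. We use geometric Satake in the following form, see \cite{MV}, \cite{BR} and chapter VI of \cite{FS}. The exact monoidal functor $\Sat_G$ takes $\Rep(\check{G}^I)$ to sheaves on the Beilinson--Drinfeld Grassmannian over $C^I$ that are universally locally acyclic (ULA) and perverse on fibers. They are equivariant for arcs in the adjoint group, so the twist is harmless. The functor is compatible with maps of finite sets and with factorization. Pullback to $\Gr_P$ followed by $!$-pushforward to $\Gr_M$ gives
\beq \label{CT} \Sat_G(W) \mapsto \bigoplus_d \Sat_M(W_d)[-d], \eeq
compatibly with these structures. As usual, a Satake sheaf has the parity of the dimension of its support in a fiber, and a normalizing shift $[n]$ changes parity by $n$. This removes all Koszul signs.

Let $\Div_I$ be the ind-scheme of pairs $(\underline{x}, E)$, where $\underline{x} \in C^I$ and $E$ is a divisor that is effective away from $\underline{x}$. Let $\Gr_H \rightarrow \Div_I$ classify $H$-torsors trivialized away from $\underline{x} \cup \supp E$. Put
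\[Y_I = \Gr_{V^-} \times_{\Div_I} \Gr_M.\]
Let $Z_I \subset \Gr_{V^-} \times_{\Div_I} \Gr_P$ be the closed locus of $(v, \cP)$ such that the induced $G$-torsors agree away from $\underline{x}$, and the $\delta$-line bundle of $\cP$ is $\cO(-E)$. Equivalently, $Z_I$ classifies a $V^-$-torsor and a $P$-torsor whose $G$-torsors are identified away from $\underline{x}$, so that the two reductions are generically transverse. Then $E$ is the divisor of the determinant of $\Lie V^- \rightarrow \Lie G/\Lie P$, and both torsors are canonically trivial where they are transverse. In particular $Z_\emptyset$ is the open Zastava space of \cite{BFGM}. It is smooth of dimension $\deg E$, since its deformations are controlled by the cokernel of this map, a torsion sheaf.

Let $\kappa: Z_I \rightarrow Y_I$ be the projection, and let $h$ record the position of $\cP$ relative to $v$ at $\underline{x}$. For $W \in \Rep(\check{G}^I)$ put
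\[\Delta(W) = \kappa_! h^* \Sat_G(W)[\deg E].\]
For each value of $\deg E$ this is constructible, with support of finite type. Our sheaves on $Y_I$ will all have this property. They and the maps between them will be equivariant for arcs in $M$.

Given marked points $K \subset C$, write $\Div$, $Y$, $Z$ for the fibers of $\Div_K$, $Y_K$, $Z_K$ over the tautological point of $C^K$. Now take $C = U$, and let $\cY \rightarrow \Bun_{N_M^-}$ be the twist of $Y$ by the universal torsor. The two factors of $Y$ give maps
\[\chi: \cY \rightarrow \Bun_{N^-} \rightarrow \bA^1 \qquad \text{and} \qquad g: \cY \rightarrow \Bun_M.\]
An equivariant sheaf $\cA$ on $Y$ gives one on $\cY$, and we define
\[\langle \cA, \cF \rangle = \Gamma_c(\cY, \cA \otimes g^*\cF \otimes \chi^*\psi).\]

Call a sheaf $\cA$ on a stack $\cX$ with a function $\chi$ \emph{acyclic} if $\chi_!\cA$ is constant. This implies $\Gamma_c(\cX, \cA \otimes \chi^*\psi) = 0$. We use two criteria.
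\begin{enumerate}
\item[(A1)] If $\cA$ is equivariant for a $\bG_a$-action that translates $\chi$, then it is acyclic.
\item[(A2)] Suppose $\cA$ is constructible and acyclic on each fiber of $f: \cX \rightarrow \cX'$. Then $\cA \otimes f^*\cF$ is acyclic for $\chi + \chi'f$, for any sheaf $\cF$ and function $\chi'$ on $\cX'$.
\end{enumerate}
For (A2), note that $(f, \chi)_!\cA$ is pulled back along $\pr: \cX' \times \bA^1 \rightarrow \cX'$, because the unit $\mathrm{id} \rightarrow \pr^!\pr_!$ can be tested on fibers.

\begin{proposition}\label{UnfoldProp}
There is a natural isomorphism
\beq \label{Unfold} \coeff_G(H_W \Eis_! \cF) = \langle \Delta(W), \cF \rangle. \eeq
\end{proposition}
\begin{proof}
By base change, the left side is an integral over pairs of points of $\Bun_{N^-}$ and $\Bun_P$, with an isomorphism away from $K$ between their $G$-torsors with level structure. Compatibility with level structures forces transversality along $\frakm$. The two level structures then amount to one on the induced $N_M^-$-torsor. So the generically transverse locus is the twist of $Z$ over $\Bun_{N_M^-}$, and it contributes the right side.

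Consider another stratum, where the generic relative position is $N^-wP$ with $w \neq 1$ minimal in its coset. Some $-\alpha_i$ is a root of $wVw^{-1}$. For $x \in U \setminus K$, take the open part where the relative position at $x$ is also $w$. On the formal disc at $x$, the two reductions form a torsor under $H = N^- \cap wPw^{-1}$. Trivialize it modulo a deep congruence subgroup of $t^\rho H[[t]]t^{-\rho}$, which only shifts $\chi_!$. Regluing by the root element $u_{-\alpha_i}(c/t)$ now defines a $\bG_a$-action. It preserves the $M$-torsor and the modification at $K$, and it translates $\chi$. By (A1) the integrand is acyclic on this open part, and likewise on finite intersections of such parts. They cover the stratum.
\end{proof}

\subsection{Representations of the dual parabolic}\label{SecParabolic}
In this section we extend $\Delta$ to $\Rep(\check{P}^I)$. We call a sheaf on $Y_I$ perverse if its shift by $|I|$ is perverse in the usual sense.

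The category $\Rep(\check{M}^I)$ acts on sheaves on $Y_I$. If $R$ has degree $d_i$ for the $i$th factor, then $\cA \star R$ is obtained by convolving with $\Sat_M(R)$ on the factor $\Gr_M$ and adding $\sum d_ix_i$ to $E$. Put
\[\Delta_\emptyset = \kappa_!\Lambda_0[\deg E] \text{ on } Y_\emptyset, \qquad \Delta_M(R) = (\Delta_\emptyset \boxtimes \Lambda_0) \star R,\]
using the closed embedding $Y_\emptyset \times C^I \subset Y_I$.

\begin{proposition}\label{StandardProp}
The sheaf $\Delta_M(R)$ is perverse and ULA over $C^I$. If $R$ and $R'$ are homogeneous of degrees $d > d'$, then every map $\Delta_M(R) \rightarrow \Delta_M(R')$ is zero. This remains true over any open subset of $\Div_I$ defined by a condition on $\underline{x}$ and the set $\underline{x} \cup \supp E$.
\end{proposition}
\begin{proof}
Convolution preserves the ULA property. Perversity can be checked after reduction to each residue field of $\Lambda_0$. The map $\kappa: Z_\emptyset \rightarrow Y_\emptyset$ is affine because $\Gr_P \rightarrow \Gr_M$ is ind-affine. It is injective because a generic $P$-reduction extends uniquely. So $\Delta_\emptyset$ is perverse by 4.1.3 of \cite{BBD}. With field coefficients, the convolution of any perverse sheaf on an affine Grassmannian with a Satake sheaf is perverse, see proposition 6 of \cite{GCent} and lemma 2.3 of \cite{BGMRR}. Applying this on the fibers of $Y_I \rightarrow \Gr_{V^-}$ shows that $\star R$ is right t-exact. It is right adjoint to $\star R^*$, so it is t-exact.

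For the vanishing, adjunction reduces us to the case where $R'$ is trivial and $d > 0$. Let $\cA$ be the $*$-restriction of $\Delta_M(R)[|I|]$ to $Y_\emptyset \times C^I$, extended by zero from the given open subset. In the usual perverse t-structure it lies in degrees $\leq 0$. We must show that there are no nonzero maps
\[\pr_!\cA \rightarrow \Delta_\emptyset[-|I|]\]
on $Y_\emptyset$. On the support of $\cA$ we have $E \geq \sum d_ix_i$ with $\sum d_i > 0$, so some $x_i$ lies in $\supp E$. The fibers of $\pr$ on this support therefore have dimension less than $|I|$. Hence $\pr_!\cA$ lies in perverse degrees less than $|I|$.
\end{proof}

The trivialization of a point $v \in \Gr_{V^-}$ gives a generic $P$-reduction of its $G$-torsor. Let $n(v)$ be the degree of the extended reduction. It can only drop under specialization, so the loci $\deg E - n(v) \leq d$ are open in $Y_I$. Let $\gr_d$ be $*$-restriction to the locus of equality, followed by extension by zero.

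A \emph{model} of $R \in \Rep(\check{M}^I)$ is a sheaf $\cA$ with isomorphisms $\gr_d\cA = \Delta_M(R_d)$ for all $d$. A model is perverse and ULA, and has a functorial finite increasing filtration with these graded pieces. A map of representations \emph{lifts} to given models if it is the associated graded of a map of sheaves. Lifts are unique. Indeed a nonzero map with zero associated graded would induce a nonzero map $\gr_d \rightarrow \gr_{d'}$ for some $d > d'$, contrary to proposition \ref{StandardProp}. Moreover,
\beq \label{Cancel} \text{if a surjection } s \text{ lifts and } fs \text{ lifts, then } f \text{ lifts}. \eeq
This is because the kernel of the lift of $s$ is a model of $\ker s$, on which the lift of $fs$ vanishes by uniqueness.

Call a representation of $\check{P}^I$ \emph{basic} if it is given as a finite sum of modules $W \otimes \eta$, with $W \in \Rep(\check{G}^I)$ and $\eta$ a character of $\check{M}^I$. Put $\Delta(W \otimes \eta) = \Delta(W) \star \eta$.

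\begin{proposition}\label{BasicProp}
If $Q$ is basic then $\Delta(Q)$ is a model of $Q$. Every $\check{P}^I$-equivariant map between basic modules lifts.
\end{proposition}
\begin{proof}
Where $n(v)$ is constant, the extended reductions form a family, up to a universal homeomorphism. So the part of $Z_I$ over the $d$th stratum classifies a point of $Z_\emptyset$ and a degree $d$ modification of its $P$-torsor at $\underline{x}$. Integrating first along $\Gr_P \rightarrow \Gr_M$ and using \eqref{CT} gives $\gr_d\Delta(W) = \Delta_M(W_d)$. Convolving with $\eta$ proves the first claim.

For the second, it suffices to lift a nonzero map $W \otimes \eta \rightarrow W'$. Then $\eta$ is dominant. By the universal property of Weyl modules, the map factors as
\[W \otimes \eta \rightarrow W \otimes \Weyl(\eta) \rightarrow W'.\]
The second arrow is $\check{G}^I$-equivariant, so it lifts. The first includes the lowest degree piece of $\Weyl(\eta)$.

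Since $\Sat_G$ is monoidal, $\Delta(W \otimes \Weyl(\eta))$ is a pushforward from the space of chains of modifications $v \dashrightarrow \cP' \dashrightarrow \cP$ at $\underline{x}$. The middle $G$-torsor inherits a $P$-reduction. The locus where the second modification of $P$-torsors has the least possible degree $|\eta|$ is open in the support. By \eqref{CT} it contributes $\Delta(W) \star \eta$. Extension by zero gives a map
\[\Delta(W) \star \eta \rightarrow \Delta(W \otimes \Weyl(\eta)).\]
Its associated graded comes from the map between Satake sheaves for $M$ defined by the same open locus in the convolution Grassmannian. That map also makes sense when the two modifications occur at independent tuples of points. Where the tuples are disjoint, it is the external product of the identity with $\eta \rightarrow \Weyl(\eta)$. A map of ULA perverse sheaves is determined over a dense open subset of the base, so the same holds everywhere. Thus we have lifted the first arrow.
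\end{proof}

\begin{proposition}\label{ParabolicProp}
The functor $\Delta$ extends to an exact functor from $\Rep(\check{P}^I)$ to ULA perverse sheaves on $Y_I$, whose restriction to $\Rep(\check{M}^I)$ is $\Delta_M$. It is compatible with
\begin{enumerate}
\item restriction to the diagonal given by a surjection $I \rightarrow J$;
\item pullback along an \'etale map $C' \rightarrow C$, over the open locus where this map is injective on $\underline{x} \cup \supp E$;
\item external products, when $C$ is a disjoint union.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $R \in \Rep(\check{P}^I)$ is a quotient of a basic module, because a suitable twist of the associated bundle on $\check{G}^I/\check{P}^I$ is globally generated. Choose a resolution $Q_\bullet \rightarrow R$ by basic modules. It lifts to a complex of filtered perverse sheaves whose associated graded resolves $\Delta_M(R)$. Hence the differentials are strict, and the cokernel of $\Delta(Q_1) \rightarrow \Delta(Q_0)$ is a model of $R$.

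Call a model of $R$ \emph{good} if some $\check{P}^I$-equivariant surjection $Q_0 \rightarrow R$ from a basic module lifts. We have just constructed one. For a good model, every equivariant map $Q \rightarrow R$ from a basic module lifts. To see this, choose a basic $Q'$ surjecting onto $Q \times_R Q_0$. Both the surjection $Q' \rightarrow Q$ and the map $Q' \rightarrow Q_0 \rightarrow R$ lift, so \eqref{Cancel} applies. Using \eqref{Cancel} again, every map $R \rightarrow R'$ in $\Rep(\check{P}^I)$ lifts to good models.

So the good model $\Delta(R)$ is unique up to unique isomorphism, and functorial. It is exact because its associated graded is. If $\check{V}^I$ acts trivially then $R$ is the sum of the $R_d$, and the only model of $R_d$ is $\Delta_M(R_d)$. Each of the three operations is compatible with $\Delta_M$ and with $\Delta$ on basic modules. It therefore takes good models to good models. By the last sentence of proposition \ref{StandardProp}, the uniqueness argument also applies over the open loci in (2) and (3).
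\end{proof}

Perverse sheaves form ordinary categories, so these compatibilities require no higher coherence data. An exact functor from an exact category to a stable $\infty$-category extends uniquely to the bounded derived category \cite{BCKW, Kl}. We extend $\Delta$ and its compatibilities to $D^b\Rep(\check{P}^I)$ in this way.

\subsection{The comparison map}\label{SecMap}
In this section we define $\Fact(W)$ and map it to $\Delta(W)$.

For $R \in \Rep(\check{P})$ let $\Omega(R) = C^\bullet(\check{V}, R)$ be algebraic group cohomology. By the normalized cobar complex, each graded piece $\Omega(R)_n$ lies in $D^b\Rep(\check{M})$, and it vanishes if $R$ lives in degrees $> n$. The functor $\Omega(-)$ is right adjoint to inflation. So $\Omega = \Omega(\Lambda_0)$ is a graded $E_\infty$-algebra, $\Omega(R)$ is a module over it, and the counits $\Omega(R)_n \rightarrow R$ are multiplicative.

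Fix marked points $K \subset C$ and $W = \boxtimes W_y$. Let $n_0$ be a lower bound for the degrees in all $W_y$. Let $\cI$ be the category of finite sets $I \supset K$ with integer weights, such that $n_i > 0$ for $i \notin K$ and $n_y \geq n_0$ for $y \in K$. Morphisms are surjections that fix $K$ and add weights. Put $C_I = C^{I \setminus K} \subset C^I$, and let $e_I: C_I \rightarrow \Div$ be the finite map $\underline{x} \mapsto \sum n_ix_i$. Let
\[\Omega_I = (\boxtimes_{i \notin K}\Omega_{n_i}) \boxtimes (\boxtimes_{y \in K}\Omega(W_y)_{n_y}) \in D^b\Rep(\check{M}^I).\]
For a morphism $I \rightarrow J$ write $\Omega_{I, J}$ for the restriction of $\Omega_I$ to $\check{M}^J$. Multiplication gives $\Omega_{I, J} \rightarrow \Omega_J$. Define a sheaf on $\Gr_M$ over $\Div$ by
\beq \label{FactDef} \Fact(W) = \colim_{I \rightarrow J} e_{J*}(\Sat_M(\Omega_{I, J}) \otimes \bD_{C_J}). \eeq
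The colimit is over the twisted arrow category of $\cI$. The terms are covariant in $I$ by multiplication. They are contravariant in $J$ by the counits for diagonals, since Satake sheaves are ULA.

Let $i_E$ be the inclusion of the fiber over $E \in \Div$. Then
\beq \label{Fiber} i_E^!\Fact(W) = \Sat_M(\Omega_\Sigma), \eeq
where $\Sigma = K \cup \supp E$ is weighted by the multiplicities of $E$. Indeed base change gives a colimit over $I \rightarrow J \rightarrow \Sigma$ whose terms depend only on $I$. The source functor of a twisted arrow category is cofinal, and $\cI_{/\Sigma}$ has a terminal object. The same argument applies along each stratum of divisors with fixed multiplicities, so $\Fact(W)$ is constructible in each degree.

We regard $\Fact(W)$ as a sheaf on $Y$, supported where $v$ is trivial. For $C = U$, let $\Fact(W) \star \cF$ be the Hecke transform of $\cF$ with this kernel, integrated over $\Div$ with compact supports. By definition
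\beq \label{PairFact} \langle \Fact(W), \cF \rangle = \coeff_M(\Fact(W) \star \cF). \eeq

\begin{proposition}\label{MapProp}
There is a map $a: \Fact(W) \rightarrow \Delta(W)$ with the following properties.
\begin{enumerate}
\item If $K \subset \{x\}$ and $E = n \cdot x$, then its composition with $i_{E*}i_E^!\Fact(W) \rightarrow \Fact(W)$ is the degree $n$ component of $\Delta(\Omega(W)_n) \rightarrow \Delta(W)$ at $x$. Here $W = \Lambda_0$ if $K$ is empty.
\item It is compatible with \'etale maps of marked curves, where they are injective on $K \cup \supp E$. For a disjoint union of curves it is the external product.
\item If $C = \bA^1$ and $K$ is empty, it is translation equivariant.
\end{enumerate}
\end{proposition}
\begin{proof}
View $W$ as a representation of $\check{P}^J$ on which the unmarked factors act trivially. Apply $\Delta$ to the counit $\Omega_{I, J} \rightarrow W$, restrict to $C_J$ and to $\deg E = \sum n_j$, and tensor with $\bD_{C_J}$. The target is $\Delta(W) \boxtimes \bD_{C_J}$. Only the degree zero component of $Z_\emptyset$, a point, contributes to the source. So the source is $\Sat_M(\Omega_{I, J}) \otimes \bD_{C_J}$, supported on the closed subspace $Y \times_{\Div} C_J$. We obtain
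\[\Sat_M(\Omega_{I, J}) \otimes \bD_{C_J} \rightarrow e_J^!\Delta(W).\]
These maps are natural in $I \rightarrow J$, by multiplicativity of the counit and proposition \ref{ParabolicProp}(1). Adjunction gives $a$. Property (1) comes from the term where $I = J$ has at most one element.

Over the locus in (2), the maps $e_J$ for $C'$ are base changed from those for $C$. For a disjoint union of two curves, each $C_J$ decomposes according to the partitions of $J$ into two parts. The colimit then becomes one over the product of the two twisted arrow categories. So (2) follows from proposition \ref{ParabolicProp}. For (3), the perverse sheaves $\Delta(R)$ are cokernels of maps between translation equivariant ones. Hence the whole construction takes place in equivariant categories.
\end{proof}

\subsection{Null sheaves}\label{SecNull}
In this section we give a local condition under which $\langle \cA, \cF \rangle$ vanishes.

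Fix $E \in \Div(k)$ and put $\Sigma = K \cup \supp E$. The fiber of $Y$ over $E$ is $\Gr_{V^-, \Sigma} \times \Gr_{M, \Sigma}$. For a tuple of coweights $\nu = (\nu_x)_{x \in \Sigma}$ define a map from $\Gr_{N^-, \Sigma}$ to the quotient of this fiber by arcs in $N_M^-$:
\[\pi_\nu(uv) = (v, u^{-1}t^{-\nu}).\]
Here $u$ and $v$ are loops in $N_M^-$ and $V^-$. Let $\chi$ be the sum of residues on $\Gr_{N^-, \Sigma}$. Call $\cA$ \emph{null at $E$} if $\pi_\nu^*\cA$ is acyclic for every $\nu$.

Each $\pi_\nu^*\cA$ has support of finite type, and only finitely many are nonzero. Suppose $\langle \alpha_i, \nu_x \rangle < 0$ for a simple root $\alpha_i$ of $M$. Then $\pi_\nu$ is invariant under left multiplication by $u_{-\alpha_i}(c/t)$, so $\pi_\nu^*\cA$ is acyclic by (A1). Thus only $M$-dominant $\nu$ matter. By (A2), an external product is null as soon as one factor is.

\begin{proposition}\label{NullProp}
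Let $C = U$. If $\cA$ is null at every $E$, then it is acyclic on every fiber of $g$. In particular $\langle \cA, \cF \rangle = 0$ for all $\cF$.
\end{proposition}
\begin{proof}
By (A2) we may fix both $b \in \Bun_M(k)$ and $E$. A point of the resulting fiber of $\cY$ gives an $N_M^-$-reduction of $b$ over $X \setminus \Sigma$. Since $M/N_M^-$ is quasi-affine, this defines a morphism to the space of sections of a vector bundle on $X \setminus \Sigma$. By (A2) we may fix the reduction too. Using the Iwasawa decomposition, trivialize it on the punctured discs at $\Sigma$ so that $b$ has position $t^{-\nu}$. The remaining data are an extension of the $N_M^-$-torsor across $\Sigma$ and the point $v$. Together they form a point of $\Gr_{N^-, \Sigma}$. On this space the sheaf is $\pi_\nu^*\cA$, and the global function $\chi$ is the sum of residues plus a constant.
\end{proof}

\subsection{The affine line}\label{SecLine}
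In this section we prove that the cone of $a$ is null.

We first take $X = \bP^1$, $\frakm = \infty$ and $L_i = \omega(\infty)$, so that $C = U = \bA^1$ with coordinate $t$. Let $K \subset \{0\}$. For an $M$-dominant coweight $\mu$, let $b_\mu \in \Bun_M$ be induced from the $T$-torsor $\cO(\mu \cdot 0)$. Define
\[\tau_\mu(\cA) = \chi_!(\cA|_{g^{-1}(b_\mu)}),\]
viewed as a sheaf on $\bA^1$ modulo constant complexes. On the sheaves below, $\tau_\mu$ only sees the component $\deg E = |\mu|$. For $R \in D^b\Rep(\check{P})$, we take $\Delta(R)$ at the point $0$.

Including the twist and the level structure, the line bundle of $b_\mu$ for a root $\alpha$ has degree $\langle \alpha, \mu + \rho \rangle - 1$. So the component of $\Bun_{B_M}$ containing $b_\mu$ is the classifying stack of a connected unipotent group. The same holds for $q^{-1}(b_\mu)$ if $\mu$ is $G$-dominant. Write $\nabla$ and $\nabla_M$ for dual Weyl modules of $\check{G}$ and $\check{M}$.

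\begin{proposition}\label{SliceProp}
If $\lambda \neq \mu$ are $G$-dominant, then $\tau_\mu\Delta(\nabla(\lambda)) = 0$.
\end{proposition}
\begin{proof}
Consider the space of points of $\Bun_{N^-}$ with a modification of the $G$-torsor at $0$. Take the locus where the modified torsor is isomorphic to $b_\mu$ in $\Bun_G$. Equivalently, it has a $B$-reduction of type $\mu$ that is standard at $\infty$. The automorphism groups involved are connected and unipotent, so the claim is that $\Sat_G(\nabla(\lambda))$ is acyclic on this locus. The map from $\Gr_G$ to the Grassmannian of the adjoint group is a universal homeomorphism on each component. So we may assume that $G$ is adjoint.

Now the twist is the $T$-torsor $t^{-\rho}$. Let $G_1$ be the kernel of evaluation $G[t^{-1}] \rightarrow G$ at $\infty$. Then $\Bun_G = G_1 \backslash \Gr_G$, and $b_\mu$ is the point $t^{-\mu - \rho}$. For strictly dominant $\nu$, let $j_\nu: O_\nu \rightarrow \Gr_G$ be the orbit of $t^{-\nu}$ under the preimage of $N^-$ in $G[[t]]$. Since $N^-((t)) = (G_1 \cap N^-((t))) \cdot N^-[[t]]$, we have
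\[\Bun_{N^-} = N^-[[t]]/t^{-\rho}N^-[[t]]t^\rho = O_\rho.\]
Under this identification $\chi$ comes from a nondegenerate character of $N^-$. Our locus is the preimage of $G_1t^{-\mu - \rho}$ under the convolution map $O_\rho \mathbin{\widetilde{\times}} \Gr_G \rightarrow \Gr_G$.

Suppose first that $k$ has positive characteristic. Constancy can be checked after reducing coefficients to a finite field over which there is an Artin--Schreier sheaf. We must then show that the Fourier transform vanishes at each $c \in k^\times$. Let $\cL_\nu$ be the rank one local system on $O_\nu$ defined by $c\chi$. Theorem 3.9 of \cite{BGMRR} and its proof give, up to a shift,
\[j_{\rho!}\cL_\rho \star \Sat_G(\nabla(\lambda)) = j_{\lambda + \rho, *}\cL_{\lambda + \rho}.\]
So the stalk of the Fourier transform is a shift of
\beq \label{Slice} \Gamma_c(G_1t^{-\mu - \rho}, j_{\lambda + \rho, *}\cL_{\lambda + \rho}). \eeq
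This sheaf is equivariant for loop rotation. The fixed component $Gt^{-\mu - \rho}$ has attractor $G[[t]]t^{-\mu - \rho}$ and repeller $G[t^{-1}]t^{-\mu - \rho}$. The attractor misses $O_{\lambda + \rho}$, so the $!$-restriction of the sheaf to it is zero. By Braden's theorem \cite{Br}, the $*$-restriction to the repeller has zero $!$-pushforward to the fixed component. The stalk of this pushforward at $t^{-\mu - \rho}$ is \eqref{Slice}.

The spaces involved are defined over $\bZ$. So the claim for $\bF_\ell$-coefficients in characteristic zero follows by reduction modulo a large prime, see section 6.1 of \cite{BBD}. This gives the \'etale case and, varying $\ell$, the Betti case. The de Rham case follows by Riemann--Hilbert and the Lefschetz principle.
\end{proof}

\begin{proposition}\label{CounitProp}
Let $\mu$ be $M$-dominant of degree $n$. For every $R \in \Rep(\check{P})$, the counit induces an isomorphism
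\[\tau_\mu\Delta(\Omega(R)_n) \rightarrow \tau_\mu\Delta(R).\]
\end{proposition}
\begin{proof}
Both sides are exact in $R$. They vanish if $R$ lives in degrees $> n$. If $R = R_n$, the counit itself is an isomorphism. We use descending induction on the lowest degree $d < n$ of $R$. Dual Weyl modules generate $D^b\Rep(\check{M})$. So for each $M$-dominant $\nu$ of degree $d$, it suffices to treat one module whose lowest degree piece is $\nabla_M(\nu)$.

Let $\eta$ be a large multiple of the character $\det\Lie\check{V}$, and take
\[R = \nabla(\nu + \eta) \otimes \eta^{-1}.\]
This is the module of sections of the bundle attached to $\nabla_M(\nu)$ on $\check{G}/\check{P}^-$, with poles bounded by $\eta$ along the complement of the big cell. As $\eta$ grows, these modules exhaust the coinduced module $\cO(\check{V}) \otimes \nabla_M(\nu)$. Its graded pieces are finitely generated, so $R$ agrees with it in degrees $\leq n$ for large $\eta$. Its $\check{V}$-cohomology is $\nabla_M(\nu)$, which has degree $d \neq n$. Hence $\Omega(R)_n = 0$.

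On the other hand, $\tau_\mu\Delta(R) = \tau_{\mu + \eta}\Delta(\nabla(\nu + \eta))$. For large $\eta$, the coweights $\mu + \eta$ and $\nu + \eta$ are $G$-dominant and distinct. So this vanishes by proposition \ref{SliceProp}.
\end{proof}

\begin{proposition}\label{LineProp}
For every $M$-dominant $\mu$, the map $\tau_\mu(a)$ is an isomorphism.
\end{proposition}
\begin{proof}
We claim that for $R \in \Rep(\check{M}^J)$ the sheaf $H_R(b_{\mu!}\Lambda_0)$ on $\Bun_M \times \bA^J$ is pulled back from $\Bun_M$. Up to a shift, $b_{\mu!}\Lambda_0$ is the $!$-pushforward of the constant sheaf on a component of $\Bun_{B_M}$. Stratify the Hecke correspondence by the type of the $B_M$-reduction inherited by the modified torsor, as in proposition \ref{BasicProp}. Apply \eqref{CT} to $B_M \subset M$. Each stratum contributes the pushforward of the constant sheaf on a component of $\Bun_{B_M}$, tensored with a shifted weight space of $R$. These sheaves are pulled back from $\Bun_M$. So are their extensions, because pullback along an affine space is fully faithful.

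Let $E = |\mu| \cdot 0$, and consider a term $\cA$ of \eqref{FactDef} of degree $|\mu|$. The preimage of $E$ in the affine space $C_J$ is the origin. The sheaf $\tau_\mu(\cA)$ is the $!$-pushforward along $C_J$ of
\[\chi_!r^*H_{\Omega_{I, J}}(b_{\mu!}\Lambda_0) \otimes \bD_{C_J},\]
where now $r: \Bun_{N_M^-} \rightarrow \Bun_M$. By the claim, the first factor is constant along $C_J$. The inclusion of the origin is an isomorphism on homology, so $\tau_\mu(i_{E*}i_E^!\cA) \rightarrow \tau_\mu(\cA)$ is an isomorphism. This holds already for sheaves on $\bA^1$, so it passes to the colimit $\Fact(W)$. Now apply propositions \ref{MapProp}(1) and \ref{CounitProp}.
\end{proof}

We return to arbitrary curves, marked points and level structures.

\begin{proposition}\label{ConeProp}
The cone of $a$ is null at every divisor. Therefore
\beq \label{Compare} \langle \Fact(W), \cF \rangle = \langle \Delta(W), \cF \rangle. \eeq
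\end{proposition}
\begin{proof}
Apply proposition \ref{MapProp}(2) to $C \sqcup \dots \sqcup C \rightarrow C$. It shows that the fiber of $a$ over any divisor is the external product of its fibers at the single points of $K \cup \supp E$. So we need only treat $E = n \cdot x$ with $K \subset \{x\}$. Using an \'etale coordinate, we may take $C = \bA^1$ and $x = 0$. We treat the unmarked case first and the marked case second, each by induction on $n$. In the unmarked case $a$ is the identity for $n = 0$. In the marked case both sheaves vanish for $n < n_0$.

Let $\cA$ be the degree $n$ component of the cone, and let $\cA_0$ be its $*$-restriction to the fiber over $n \cdot 0$. In the unmarked case, factorization and induction show that $\cA$ is null away from the line of divisors $n \cdot x$. Translations act transitively on this line, and they preserve $\cA$, $b_\mu$ and $\chi$. So proposition \ref{NullProp} gives $\tau_\mu(\cA) = \tau_\mu(\cA_0)[-2]$. In the marked case, every other divisor of degree $n$ has smaller multiplicity at $0$. So $\cA$ is null there, and $\tau_\mu(\cA) = \tau_\mu(\cA_0)$. In both cases proposition \ref{LineProp} gives
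\beq \label{TestZero} \tau_\mu(\cA_0) = 0 \quad \text{for every $M$-dominant } \mu. \eeq

Suppose $\cA_0$ is not null. Choose $\mu$ maximal in the dominance order of $M$ such that $\pi_\mu^*\cA_0$ is not acyclic. It is $M$-dominant. As in proposition \ref{NullProp}, a point of $g^{-1}(b_\mu)$ over $n \cdot 0$ gives an $N_M^-$-reduction of $b_\mu$ away from $0$, with some invariant $\nu$. It extends to a reduction to the opposite Borel of $M$, with $T$-torsor $\cO(\nu \cdot 0)$. Because of the level structure, this reduction is transverse at $\infty$ to the standard $B_M$-reduction of $b_\mu$. The Pl\"ucker maps are therefore nonzero, which gives $\nu \geq \mu$. Equality holds exactly when the two reductions are everywhere transverse.

The strata with $\nu > \mu$ contribute nothing to $\tau_\mu(\cA_0)$, by maximality and (A2). The reductions with $\nu = \mu$ are permuted simply transitively by the automorphism group of $b_\mu$ in $\Bun_{B_M}$, which is an affine space. So $\tau_\mu(\cA_0)$ is a shift of $\chi_!\pi_\mu^*\cA_0$. This contradicts \eqref{TestZero}. Finally, \eqref{Compare} follows from proposition \ref{NullProp}.
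\end{proof}

Equations \eqref{Unfold}, \eqref{PairFact} and \eqref{Compare} prove \eqref{MainKernel}.

\subsection{Functions on the moduli of local systems}\label{SecSpectral}
In this section we evaluate $\Fact(W)$ on an eigensheaf. Algebra means $E_\infty$-algebra over $\Lambda$, and $\Sym$ denotes the free algebra.

The constant sheaf functor has left adjoint $C_\bullet(U, -) = \Gamma_c(U, - \otimes \bD_U)$. On algebras it has a left adjoint $\int$, which satisfies $\int \Sym\cL = \Sym C_\bullet(U, \cL)$. Define a graded algebra and module
\[\cR = \int\Omega_\sigma, \qquad \cN = \cR \otimes_{\bigotimes_y \Omega_{\sigma, y}} \bigotimes_y \Omega(W_y)_{\sigma, y},\]
where $y$ runs over $K$.

\begin{proposition}\label{HomologyProp}
If $\cF$ is a $\sigma$-eigensheaf, then
\beq \label{Homology} \langle \Fact(W), \cF \rangle = \coeff_M(\cF) \otimes \cN. \eeq
\end{proposition}
\begin{proof}
The pairing commutes with colimits. By \eqref{FactDef} and the eigensheaf property, the left side is $\coeff_M(\cF)$ tensored with
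\beq \label{Colimit} \colim_{I \rightarrow J}\Gamma_c(U_J, (\Omega_{I, J})_\sigma \otimes \bD_{U_J}). \eeq
The unit $\Omega_\sigma \rightarrow \cR \otimes \Lambda_U$, multiplication, and the traces $\Gamma_c(U_J, \bD_{U_J}) \rightarrow \Lambda$ give a map from \eqref{Colimit} to $\cN$.

This map makes sense with $\Omega_\sigma$ replaced by any non-negatively graded algebra in ind-lisse sheaves whose degree zero part is $\Lambda_U$, together with modules at $K$ in degrees $\geq n_0$. Both sides preserve sifted colimits of such data. By the bar resolution, we may assume that the algebra is $\Sym\cL$ and that the modules are free on graded complexes $F_y$. Formula \eqref{FactDef} without $\Sat_M$ defines a sheaf on $\Div$ whose compactly supported cohomology is \eqref{Colimit}. The generators give a map to it from
\[\bigoplus_{m \geq 0}\big(\mathrm{add}_*(\cL \otimes \bD_U)^{\boxtimes m}\big)_{S_m} \otimes \bigotimes_y F_y,\]
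where $\mathrm{add}$ weights each point by its degree. By the calculation in \eqref{Fiber}, this map is an isomorphism on $!$-restrictions to the strata of $\Div$. So by K\"unneth, \eqref{Colimit} is $\Sym C_\bullet(U, \cL) \otimes \bigotimes F_y$, as required.
\end{proof}

The next proposition is the last step of \eqref{Overview}, and it finishes the proof of the main theorem.

\begin{proposition}\label{SectionsProp}
There is an isomorphism of graded modules
\beq \label{Sections} \cN = \Gamma(\Loc_{\check{V}}^\sigma, \cW). \eeq
\end{proposition}
\begin{proof}
The rigid category $\Ind D^b\Rep(\check{P})$ is generated by modules inflated from $\check{M}$. By Barr--Beck, $\Omega(-)$ identifies it with $\Omega$-modules in $\Ind D^b\Rep(\check{M})$, as a symmetric monoidal category. So an $A$-point of $\Loc_{\check{V}}^\sigma$ is an algebra map $\Omega_\sigma \rightarrow A \otimes \Lambda_U$, or equivalently an algebra map $\cR \rightarrow A$. The fiber of $\cW$ at this point is $\cN \otimes_{\cR} A$. Since $\cR$ need not be connective, we still have to construct an affine cover.

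Choose $x \in U$ and put $\cR' = \cR \otimes_{\Omega_{\sigma, x}} \Lambda$. The $\Omega$-module $\Lambda_0 = \Omega(\cO(\check{V}))$ has an increasing filtration with graded pieces $\Omega \otimes \cO(\check{V})_d$, beginning with $\Omega$. Hence $A \otimes_{\cR} \cR'$ is faithfully flat over any connective $\cR$-algebra $A$. The same filtration shows that $\Lambda_0 \otimes_\Omega \Lambda_0$ is connective.

We claim that $\cR'$ is connective. Write $\bL$ for the fiber of the cotangent complex at the augmentation. It preserves colimits of augmented algebras. Thus $\bL(\Omega)[1] = \bL(\Lambda_0 \otimes_\Omega \Lambda_0)$ is connective, and
\[\bL(\cR') = \operatorname{cone}\big(\bL(\Omega_\sigma)_x \rightarrow C_\bullet(U, \bL(\Omega_\sigma))\big).\]
Since $U$ is connected, a stalk of a local system surjects onto its zeroth homology. So this cone is connective. The algebra $\cR'$ is non-negatively graded with $\cR'_0 = \Lambda$. It therefore has a filtration, finite in each degree, with associated graded $\Sym\bL(\cR')$. This proves the claim.

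It follows that $\Spec\cR' \rightarrow \Loc_{\check{V}}^\sigma$ is a faithfully flat affine cover. By descent, the right side of \eqref{Sections} is, in each degree, the totalization of $\cN \otimes_{\cR} (\cR')^{\otimes_{\cR}(\bullet + 1)}$. Let $F$ be the fiber of $\cR \rightarrow \cR'$. The fiber of the map from $\cN$ to the $m$th partial totalization is $\cN \otimes_{\cR} F^{\otimes_{\cR}(m + 1)}$. The grading of $\cN$ is bounded below, and $F$ is positively graded. So this fiber vanishes in any fixed degree once $m$ is large.
\end{proof}

\subsection{Other vectors at the ramified points}
In this section we allow arbitrary vectors of level $\frakm$ in the induced representation.

Let $\cB$ be the stack of $M$-torsors $b$ with a section of $b \times^M (V \backslash G)$ over $\frakm$. It contains $\Bun_M$ as a closed substack, and it has Hecke functors at the points of $U$. The stack of $P$-torsors with a level structure on the induced $G$-torsor maps to both $\cB$ and $\Bun_G$. This extends $\Eis_!$ to sheaves on $\cB$.

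Let $D$ be an effective divisor supported on $X \setminus U$. Let $\cZ_D$ classify a point of $\Bun_{N^-}$ and a generically transverse $P$-reduction whose divisor is exactly $D$. It maps to $\cB$. The complexes
\[J_D(\cF) = \Gamma_c(\cZ_D, \cF \otimes \chi^*\psi)[\deg D]\]
play the role of the terms of the Jacquet integral at the ramified places.

\begin{proposition}\label{OtherProp}
Let $\cF$ be a $\sigma$-eigensheaf on $\cB$. Then $\coeff_G(H_W\Eis_!\cF)$ has a filtration, finite in each degree, with graded pieces
\[J_D(\cF) \otimes \Gamma(\Loc_{\check{V}}^\sigma, \cW).\]
\end{proposition}
\begin{proof}
Unfold as in proposition \ref{UnfoldProp}. The same argument removes the strata that are not generically transverse. Stratify what remains by the part $D$ of the divisor lying outside $U$. Only finitely many $D$ occur in each degree.

Fix $D$. Let $S_D$ classify a point of the Zastava space of $X$ over $D$, with a trivialization of its $V^-$-torsor over $\frakm$. It has finite type. By factorization, the stratum is the twist of $Z \times S_D$ over $\Bun_{N_M^-}$. Choose $\frakm' \gg \frakm$ with the same support, keep the same $L_i$, and let primes denote level $\frakm'$. Passing to $\Bun'_{N_M^-}$ is a torsor under a connected unipotent group, so it only shifts the integral. It also trivializes the twist of $S_D$.

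The map to $\cB$ now factors through $\Bun'_M \times S_D$, compatibly with Hecke modifications over $U$. So $\cF$ pulls back to a $\sigma$-eigensheaf there. The Whittaker function is the sum of $\chi$ on $\cY'$ and a function on $S_D$. By propositions \ref{NullProp} and \ref{ConeProp} and (A2), we may replace $\Delta(W)$ by $\Fact(W)$. As in section \ref{SecSpectral}, the result is $\Gamma(\Loc_{\check{V}}^\sigma, \cW)$ tensored with the integral over $\Bun'_{N_M^-} \times S_D$. This last space is a torsor over $\cZ_D$ under the same unipotent group, so the shifts cancel.
\end{proof}

\begin{example}
Let $G = \mathrm{SL}(2)$, $P = B$ and $\Lambda = \overline{\bQ}_\ell$, and view $\sigma$ as a rank 1 local system. Let $\cF$ be its eigensheaf from geometric class field theory, with stalk $\Lambda$ at the base point.

Suppose $k$ has positive characteristic, $U = \bA^1$, and $\sigma$ is the Artin--Schreier sheaf of a polynomial whose degree $d$ is invertible in $k$. Take $\frakm = (d + 1)\infty$. Then $\Loc_{\check{V}}^\sigma$ is the vector space $H^1(\bA^1, \sigma)$, and $\coeff_G(\Eis_!\cF)$ is a polynomial ring in $d - 1$ variables.

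Suppose instead that $X$ has genus 1 and $\sigma$ is unramified and nontrivial. For $\frakm = 0$ the moduli space is a point, so the coefficient has rank 1. Now let $\frakm$ be one point, take $L_1 = \omega$, and pull $\cF$ back to $\cB$. The coefficient still has rank 1, but $\Loc_{\check{V}}^\sigma = H^1(U, \sigma)$ is a line and $J_0(\cF) \neq 0$. So the filtration in proposition \ref{OtherProp} does not split in general.
\end{example}

\end{document}
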